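# Identifying Market Power under Dynamic Collusion

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper recovers marginal costs from market outcomes when firms may be colluding in a repeated game. Corts (1999) showed that the conduct parameter method fails in this setting, because output can be determined by an incentive constraint rather than a static first-order condition. We prove that marginal cost is nonetheless nonparametrically point identified. The researcher needs no competitive benchmark period, and need not know the discount factor, the punishments, or whether the constraint binds. She needs a shift and a rotation of revenue that vary while expectations about the future stay fixed. The response of supply to these variables reveals the output a firm would choose if it cheated, which gives marginal cost in closed form. Under invertibility and rank conditions, the result extends to asymmetric firms with unknown Pareto weights and an unknown set of binding constraints. We also sign the bias of the static method, identify the discount factor under Nash reversion, and show that identification can fail if the rotation is absent or the shifters are permanent.

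## 1 Introduction

Antitrust agencies need measures of market power to assess cartel damages and the coordinated effects of mergers. Marginal costs are rarely observed, so these measures must be inferred from prices, quantities, and a model of firm behavior. The inference matters most in industries where collusion is suspected, and there the right model is least clear.

The standard approach follows Bresnahan (1982) and Lau (1982). It adds a conduct parameter to a static first-order condition and uses rotations of demand to separate markups from costs. Corts (1999) showed that this method can badly mismeasure market power when firms sustain collusion through the threat of future punishment. The level of the collusive markup is then not tied to its response to demand in the way the static model requires. His critique raises a basic question: is marginal cost identified in the repeated game itself, without functional form restrictions or outside information on costs?

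This paper answers the question affirmatively for stationary collusion with perfect monitoring. The difficulty is that a binding incentive constraint involves two objects that never appear in the data: the value of future cooperation, and the profit from cheating today. We remove the first by holding expectations fixed. We recover the second by noting that, along a binding constraint, any change in current conditions must move collusive profit and deviation profit by the same amount. A rotation that leaves output unchanged therefore reveals the slope of a chord of the firm's revenue curve, running from its actual output to its best deviation. Since demand is known, this slope locates the deviation.

Theorem 1 treats symmetric firms that compete in prices or quantities, and uses only market-level data. It determines from the data whether the firms are competing, colluding subject to a binding constraint, or colluding perfectly. In each case it gives marginal cost explicitly. Theorem 2 treats asymmetric single-product firms, using firm-level shifters. Proposition 1 gives two cases in which identification fails for lack of the required variation.

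Our results add to a literature that responds to the Corts critique. Rosen (2007), Abito (2015), and Mizuta and Nishiwaki (2025) allow for many forms of conduct and obtain bounds on costs. Puller (2009) estimates a parametric first-order condition, using firm-level data to absorb the term contributed by the incentive constraint. Shcherbakov and Wakamori (2017) and Sullivan (2017) identify conduct within particular families of collusive equilibria. Miller, Sheu, and Weinberg (2021) and Igami and Sugaya (2022) bring incentive constraints to parametric models of specific industries.

The closest paper is Fan and Sullivan (2017). They propose a flexible supply model that is consistent with static oligopoly and several theories of collusion, and identify a nonparametric marginal cost function within it. We work with the exact incentive constraint. To our knowledge, no earlier result recovers the unobserved deviation and the set of binding constraints nonparametrically, or gives the resulting formula for marginal cost.

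We also draw on work on nonparametric identification of market equilibrium. Our first step identifies an unrestricted supply function by the completeness argument of Newey and Powell (2003) and Berry and Haile (2014), as in Theorem 1 of Chiang et al. (2025). That step does not separate markups from costs, which is our subject. The game follows Rotemberg and Saloner (1986) and Haltiwanger and Harrington (1991). The idea of distinguishing current conditions from expected future conditions in the data is used by Borenstein and Shepard (1996) to test for collusion.

Section 2 reviews the static method. Section 3 presents the dynamic model and the main theorem. Section 4 allows for asymmetric firms, Section 5 gives the negative results, and Section 6 concludes. An appendix considers multiproduct firms.

## 2 Background: The Conduct Parameter Method

**Market Environment:** There are $N\ge2$ firms, which are symmetric until Section 4. An *agreement* specifies an output $q$ for each firm. If its rivals take the actions that the agreement prescribes and a firm sells $r$, it earns

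$$\pi(r,q)=\alpha r+bR(r,q)-C(r),\qquad \alpha=a-\omega. \tag{1}$$

Here $a$ shifts revenue per unit, $b>0$ rotates it, and $\omega$ is a shock to marginal cost. Both $R$ and $C$ may depend in any way on a vector $y$ of other state variables, which we usually suppress. We write $c=C'$, and subscripts on functions denote partial derivatives.

Under Cournot competition with inverse demand $a+bP(Q)$, we have $R(r,q)=rP(r+(N-1)q)$. Under differentiated Bertrand competition, $R(r,q)$ is normalized revenue from selling $r$ while rivals keep their agreed prices. For any demand system, a specific tax enters as $a$ does, and an ad valorem tax or an exchange rate enters as $b$ does.

We take demand as known, so $R$ is known and demand shocks are included in $(a,b,y)$. The researcher observes $(q,a,b,y)$ and instruments $x$, but not $\omega$ or $C$.

Profit under the agreement is $\Pi(q)=\pi(q,q)$. The cartel's normalized marginal revenue is $M(q)=R_1(q,q)+R_2(q,q)$. The cartel output $q^M$ and the static Nash output $q^N$ solve

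$$\alpha+bM(q^M)=c(q^M),\qquad \alpha+bR_1(q^N,q^N)=c(q^N). \tag{2}$$

**The Static Argument:** The conduct parameter model posits $\alpha+b[R_1(q,q)+\theta R_2(q,q)]=c(q)$. Solving for $\alpha$ gives a supply function $\alpha=h(q,b)$ that is affine in $b$. For every $\theta$, marginal cost equals

$$c^S=h-b\,h_b. \tag{3}$$

This is Bresnahan's rotation argument. Matsumura and Otani (2024) characterize its scope in static homogeneous goods markets.

**Discussion:** Equation (3) presumes that output solves a static first-order condition. When an incentive constraint binds, a supply function still exists, but $c^S$ is no longer marginal cost. We now determine what $c^S$ measures and how to correct it.

## 3 A Dynamic Model of Supply

### 3.1 Model Setup

The stage game is repeated with an unknown discount factor $\delta\in[0,1)$. Firms observe past actions and the current state $s_t=(a_t,b_t,\omega_t,y_t)$ before they act.

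**Assumption 1.** *(Payoffs)* Outputs lie in an open interval. The functions $R$ and $C$ are twice continuously differentiable, $C$ is convex, and
$$R_{11}<0,\qquad R_2<0,\qquad R_{12}\le0,\qquad M'<0.$$
For all $(\alpha,b)$ in an open rectangle containing their support, $q^M$, $q^N$, and the best response to each $q\le q^N$ exist in the output interval.

Under Cournot competition, the sign conditions follow from $P'<0$ and $P'+QP''\le0$. They imply that the solutions in (2) are unique, continuous, and strictly increasing in $\alpha$, with $q^M<q^N$.

**Assumption 2.** *(Forecast Exclusion)* The distribution of $s_{t+1}$ given the history depends only on $y_t$.

A stationary agreement has a value $V(s)$ to each firm. A deviation is followed by a continuation equilibrium that gives the deviator some value $V^P(s)$. By Assumption 2, the future loss from cheating is a function of $y$ alone:

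$$L(y)=\delta\,\mathbb E\big[V(s_{t+1})-V^P(s_{t+1})\mid y_t=y\big].$$

The current gain from cheating is

$$G(q,\alpha,b)=\max_r\pi(r,q)-\Pi(q).$$

**Assumption 3.** *(Conduct)* In every state, output solves

$$\max_q\ \Pi(q)\quad\text{subject to}\quad G(q,\alpha,b)\le L(y). \tag{4}$$

The most profitable symmetric equilibrium, for any given punishments, satisfies this assumption. Otherwise the firms could improve today's agreement and leave the future unchanged.

**Assumption 4.** *(Instruments)* The variables $a$ and $\omega$ are integrable, and $\mathbb E[\omega\mid x,y]=0$. If $F(q,b,y)$ is integrable and $\mathbb E[F\mid x,y]=0$ almost surely, then $F=0$ almost surely.

**Assumption 5.** *(Support)* For almost every $y$, the support of $(\alpha,b)$ given $y$ has a nonempty interior $\mathcal A_y$.

### 3.2 Discussion

The model nests static Nash play, where $L=0$, and the perfect cartel, where $L$ is large. A single market may move between regimes. Punishments may be Nash reversion, temporary price wars, or optimal penal codes (Abreu 1988). The theorem below treats $L$ as an unknown nonnegative function.

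Assumptions 2 and 5 together form our exclusion restriction: $(\alpha,b)$ must vary while forecasts stay fixed. Weather shocks and temporary taxes can qualify. Persistent shifters can qualify too. For example, let $a_{t+1}=y_t+e_{t+1}$ and $y_{t+1}=\phi y_t+\psi e_{t+1}$, with independent, continuously distributed innovations. Then $a_t$ varies given $y_t$ whenever $\phi\neq\psi$. Persistent components of cost must be included in $y$.

The instruments in Assumption 4 can be the exogenous components of $a$ and $b$. They allow demand shocks to be correlated with $\omega$.

### 3.3 Identification

An object is identified if it takes the same value in any two structures that satisfy the assumptions and generate the same distribution of observables. We first show that the game has a supply function.

Let $r$ denote the best response to $q$. It is continuously differentiable in $(q,\alpha,b)$ by the implicit function theorem. The envelope theorem gives

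$$G_\alpha=r-q,\qquad G_b=R(r,q)-R(q,q),\qquad G_q=bR_2(r,q)-\alpha-bM(q)+c(q). \tag{5}$$

**Lemma 1.** *Under Assumption 1, for any $L\ge0$, the solution $\sigma(\alpha,b)$ of (4) is the smallest $q\in[q^M,q^N]$ with $G(q,\alpha,b)\le L$. It is continuous, and strictly increasing in $\alpha$.*

*Proof.* Rewrite (5) as
$$G_q=b\,[R_2(r,q)-R_2(q,q)]-[\alpha+bR_1(q,q)-c(q)].$$
For $q<q^N$ the second bracket is positive. Hence $r>q$, and the first bracket is nonpositive. So $G$ is strictly decreasing on $q\le q^N$, and it vanishes at $q^N$. The function $\Pi$ is strictly concave with its maximum at $q^M<q^N$. This proves the first claim.

It follows that $\sigma$ is the only point of $[q^M,q^N]$ satisfying $G\le L$ and $(q-q^M)(L-G)=0$. These conditions are preserved under limits, so $\sigma$ is continuous.

Finally, let $\alpha<\alpha'$ have solutions $q$ and $q'$ at the same $b$, and suppose $q'\le q$. Then $q\ge q^M(\alpha')>q^M(\alpha)$, so $G(q,\alpha,b)=L$. Since $q'\le q^N(\alpha)$, the derivative $G_\alpha(q',\cdot,b)$ is positive on $(\alpha,\alpha']$. Therefore
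$$G(q',\alpha',b)>G(q',\alpha,b)\ge G(q,\alpha,b)=L,$$
which contradicts the feasibility of $q'$. ∎

The map $(\alpha,b)\mapsto(\sigma(\alpha,b),b)$ is continuous and injective. By invariance of domain, it takes $\mathcal A_y$ onto an open set $U_y$ and has a continuous inverse $\alpha=h(q,b)$. We obtain the supply relation

$$a=h(q,b,y)+\omega. \tag{6}$$

**Lemma 2.** *Under Assumptions 1–5, $\omega$ is identified, and $h$ is identified on $U_y$ for almost every $y$.*

*Proof.* Let $\tilde h$ be the supply function of an observationally equivalent structure. By (6), both $h$ and $\tilde h$ have conditional expectation $\mathbb E[a\mid x,y]$. Assumption 4 gives $h=\tilde h$ almost surely, so the two structures imply the same $\omega$ and $\alpha$. Their output functions therefore agree almost surely and, by continuity, everywhere on $\mathcal A_y$. Their inverses agree on $U_y$. ∎

It remains to extract $c$ from $h$. Define the slope of a chord of the revenue curve by

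$$\kappa(r,q)=\frac{R(r,q)-R(q,q)}{r-q},\qquad \kappa(q,q)=R_1(q,q).$$

This function is known. It is strictly decreasing in $r$ because $R_{11}<0$.

**Theorem 1.** *Under Assumptions 1–5, for almost every $y$, marginal cost $c(q)$ is identified at every $q$ such that $(q,b)\in U_y$ for some $b$. On an open dense subset of $U_y$, the function $h$ is continuously differentiable and exactly one of the following cases holds.*

*(i) $-h_b=M(q)$. Then the constraint is slack, and $c(q)=h+bM(q)$.*

*(ii) $-h_b>M(q)$. Then the constraint binds, and the best deviation is the unique $r\ge q$ that solves*

$$\kappa(r,q)=-h_b. \tag{7}$$

*Marginal cost satisfies*

$$c(q)=h+bM(q)-bR_2(r,q)-(r-q)\,h_q \tag{8}$$

*and $c(r)=h+bR_1(r,q)$. Moreover, $r=q$ if and only if $L(y)=0$, in which case the firms play static Nash.*

*Proof.* Fix $y$, and let $E$ be the set of points of $U_y$ at which $G(q,h(q,b),b)=L$. It is closed in $U_y$, so the union of $U_y\setminus E$ and the interior of $E$ is open and dense.

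On $U_y\setminus E$ the constraint is slack and $q=q^M$. Thus $h=c(q)-bM(q)$, which gives the equalities in (i).

Now consider the interior of $E$. If $L=0$, then $r=q=q^N$ and $h=c(q)-bR_1(q,q)$, so (7) and (8) hold. If $L>0$, then $q<q^N$ and $G_\alpha=r-q>0$. By the implicit function theorem, $h$ is continuously differentiable, with
$$G_\alpha h_b+G_b=0,\qquad G_\alpha h_q+G_q=0.$$
Substituting (5) gives (7) and (8). In both cases, the formula for $c(r)$ is the deviator's first-order condition.

We next show that a binding constraint cannot be mistaken for a slack one. On the interior of $E$,

$$h+b\kappa(r,q)\ \ge\ h+bR_1(r,q)\ =\ c(r)\ \ge\ c(q)\ \ge\ h+bM(q). \tag{9}$$

The three inequalities use, in order, concavity of $R$ in $r$, convexity of $C$, and $q\ge q^M$. The first is strict if $r>q$. The last is strict if $r=q$, since then $q=q^N>q^M$. Hence $-h_b=\kappa(r,q)>M(q)$.

Finally, take two observationally equivalent structures. They share $h$ by Lemma 2, and their open dense sets have a dense intersection. On that intersection, $h$ and $R$ determine the case, the deviation, and $c(q)$. Continuity extends the equality of marginal costs to all of $U_y$. ∎

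In a static model, a rotation that leaves output unchanged pivots around marginal revenue. Under a binding constraint it pivots around the *average* marginal revenue between $q$ and $r$. The static method reads this average as marginal cost, while Theorem 1 uses it to find $r$.

### 3.4 Implications

Corts (1999) demonstrated the bias of the static method in a linear model. We can sign the bias of the rotation formula for every demand and cost function that satisfies Assumption 1.

**Corollary 1.** *At the points described in Theorem 1, $c^S=c(q)$ if the constraint is slack or $L=0$. Otherwise*

$$c^S=\frac{L+C(r)-C(q)}{r-q}\ \ge\ c(q)+\frac{L}{r-q}, \tag{10}$$

*so the static method strictly understates the markup.*

*Proof.* In the first two cases, $h=c(q)-bM(q)$ or $h=c(q)-bR_1(q,q)$, and the claim follows from (3). In the remaining case, (7) gives $c^S=\alpha+b\kappa(r,q)$. The binding constraint reads $(r-q)c^S-[C(r)-C(q)]=L$. Convexity of $C$ gives the inequality. ∎

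**Example:** Take Cournot competition with inverse demand $a-bQ$ and constant marginal cost $c$. Then $G=b(r-q)^2$. Where the constraint binds,
$$h=c+(N+1)bq+2\sqrt{bL}.$$
Let $N=5$, $c=10$, $L=4$, $b=1$, $a=32$, and $\omega=0$. Each firm sells $3$ at a price of $17$, so the true markup is $7$. Imposing Cournot conduct gives a markup of $3$, and formula (3) gives $5$.

To apply Theorem 1, note that $h_b=20$, $h_q=6$, and $M=-30$, so case (ii) holds. Equation (7) becomes $r+15=20$, so $r=5$. Equation (8) then returns $32-30+20-12=10$.

Counterfactuals that involve collusion also require the discount factor. It is identified once the punishment is specified.

**Corollary 2.** *Maintain Assumptions 1–5. Suppose that punishment is permanent Nash reversion, expected discounted profits are finite, and the law of the observed time series is known. Suppose that, for almost every $y$, $c$ is identified on an interval containing all equilibrium outputs and best deviations. If case (ii) occurs with $r>q$ for a set of $y$ of positive probability, then $\delta$ is identified.*

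*Proof.* For $y$ in that set, the equality in (10) identifies $L(y)>0$. Best responses are nonincreasing because $R_{12}\le0$, so $q\le q^N\le r$ in every state. Hence $q^N$ and $\Pi(q)-\Pi(q^N)\ge0$ are identified in every state. Lemma 2 identifies the law of the state process. Under Nash reversion,
$$L(y)=\sum_{k\ge1}\delta^k\,\mathbb E\big[\Pi_{t+k}(q_{t+k})-\Pi_{t+k}(q^N_{t+k})\mid y_t=y\big].$$
The coefficients are identified, nonnegative, and not all zero. The series is therefore strictly increasing in $\delta$. ∎

The interval condition holds, for instance, if marginal cost is restricted to be constant or real analytic in output.

## 4 Asymmetric Firms

With asymmetric firms, some constraints may bind while others are slack, and the cartel may favor some members. We now let the researcher be ignorant of both.

### 4.1 Model Setup

The variables $q,a,b,\omega$ are now vectors with one entry per firm. Agreements lie in an open subset of $\mathbb R^N$. If its rivals follow $q$ and firm $f$ sells $r$, it earns
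$$\pi^f(r,q)=\alpha_f r+b_fR^f(r,q)-C^f(r).$$
For example, $b_f$ may be the exchange rate or ad valorem tax factor that applies to firm $f$. We write
$$c^f=(C^f)',\qquad \rho^f(q)=R^f(q_f,q),\qquad \Pi^f(q)=\pi^f(q_f,q),\qquad G^f=\max_r\pi^f(r,q)-\Pi^f(q).$$
The subscript $r$ denotes a derivative in the first argument of $R^f$. The symbol $\partial_j$ denotes a derivative in the entry $q_j$ of the agreement.

**Assumption 6.** *(Asymmetric Conduct)* Each $R^f$ and $C^f$ is twice continuously differentiable, $C^f$ is convex, and $R^f_{rr}<0$. Best responses to equilibrium agreements are interior. For unknown $\lambda_f(y)>0$ and $L_f(y)\ge0$, the agreement solves

$$\max_q\ \sum_f\lambda_f\Pi^f(q)\quad\text{subject to}\quad G^f(q,\alpha_f,b_f)\le L_f\ \text{ for all }f. \tag{11}$$

This allows different discount factors and punishments across firms. It includes static Nash play, and cartels that face a best-responding fringe. It rules out adjusting future market shares in response to current transitory shocks.

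**Assumption 7.** *(Invertibility)* On an open set containing the support of $(\alpha,b)$, the equilibrium agreement is continuous in $(\alpha,b)$ and one-to-one in $\alpha$.

We again obtain a continuous supply function $h=(h^1,\dots,h^N)$. Read Assumptions 4 and 5 with vectors. The proof of Lemma 2 then identifies $h$ on the open set $U_y$.

Fix $y$. Call an open box in $U_y$ *regular* if each constraint either binds throughout the box or is slack throughout it. On a regular box, divide the firms into three sets:

- $K$, whose constraints bind with $L_f>0$;
- $Z$, for which $L_f=0$;
- $S$, whose constraints are slack.

Let $B=K\cup Z$, and let $r_f$ be the best response of firm $f$. Define $\kappa^f(r,q)=[R^f(r,q)-\rho^f(q)]/(r-q_f)$, extended continuously at $r=q_f$.

**Lemma 3.** *Under Assumptions 6 and 7, on a regular box, $h^f$ is continuously differentiable and depends only on $(q,b_f)$ for every $f\in B$. It satisfies*

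$$\kappa^f(r_f,q)=-\frac{\partial h^f}{\partial b_f},\qquad c^f(q_f)=h^f+b_f\,\partial_f\rho^f(q)-b_f\,\partial_fR^f(r_f,q)-(r_f-q_f)\,\partial_fh^f. \tag{12}$$

*If $f\in Z$, then $h^f=c^f(q_f)-b_fR^f_r(q_f,q)$. If $f\in K$, then $\partial^2h^f/\partial b_f^2\neq0$.*

*Proof.* If $f\in Z$, then $r_f=q_f$, and all claims follow from the firm's first-order condition.

If $f\in K$, then $\partial G^f/\partial\alpha_f=r_f-q_f\ne0$. The function $G^f$ is twice continuously differentiable and involves no rival shifters. Apply the implicit function theorem to $G^f(q,h^f,b_f)=L_f$. Since $h^f$ is continuous, it coincides locally with the implicit function, so it is twice continuously differentiable and depends only on $(q,b_f)$. Differentiating in $b_f$ and $q_f$, as in Theorem 1, gives (12).

Next, differentiate the condition $h^f+b_fR^f_r(r_f,q)=c^f(r_f)$ in $b_f$, holding $q$ fixed. With all functions evaluated at $r_f$,
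$$\frac{\partial r_f}{\partial b_f}=\frac{R^f_r-\kappa^f}{(c^f)'-b_fR^f_{rr}}.$$
We also have $\partial\kappa^f/\partial r=(R^f_r-\kappa^f)/(r_f-q_f)$. Combining these with (12),
$$\frac{\partial^2h^f}{\partial b_f^2}=-\frac{(R^f_r-\kappa^f)^2}{(r_f-q_f)\,[(c^f)'-b_fR^f_{rr}]}.$$
This is nonzero because $R^f$ is strictly concave in $r$ and $r_f\ne q_f$. ∎

The cost of a slack firm does not appear in any binding constraint. We recover it from the cartel's willingness to expand that firm's output.

For $i\in S$, let $t^i$ be the direction that raises $q_i$, holds the other slack firms fixed, and keeps the binding constraints satisfied:
$$t^i_i=1,\qquad t^i_j=0\ \ (j\in S\setminus\{i\}),\qquad \nabla_qh^g\cdot t^i=0\ \ (g\in B).$$
The effect of this move on the profit of a rival $f\ne i$ is
$$X_{if}=b_f\nabla\rho^f\cdot t^i+[h^f-c^f(q_f)]\,t^i_f.$$
The last term vanishes when $f\in S$.

**Assumption 8.** *(Rank)* On every regular box with $S\neq\emptyset$:

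(a) The matrix $(\partial_jh^g)_{g,j\in B}$ is nonsingular, so that each $t^i$ is well defined.

(b) For each $i\in S$ and each fixed $q_i$, the functions $1$ and $X_{if}$, $f\ne i$, of the remaining coordinates are linearly independent.

The assumption is vacuous where all constraints bind. Where none binds, $X_{if}=b_f\,\partial_i\rho^f$, so it holds whenever the goods are strict substitutes.

It also holds in every regime of a quantity-setting duopoly with $\partial_iR^g<0$ and $\partial_iR^g_r<0$ for $i\ne g$. To check the mixed regime, let $g\in B$ and $i\in S$. The derivative $\partial_gh^g$ equals $\pi^g_r(q_g,q)/(r_g-q_g)$ if $g\in K$, and $(c^g)'-b_gR^g_{rr}$ if $g\in Z$. Both are positive, which gives (a) and shows that $r_g$ increases with $q_g$. Along $t^i$, the profit of firm $g$ moves one for one with its deviation profit. Thus $X_{ig}=b_g\,\partial_iR^g(r_g,q)$, which is strictly monotone in $q_g$. This gives (b).

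### 4.2 Identification

**Theorem 2.** *Under Assumptions 4–8, for almost every $y$, each firm's marginal cost $c^f(q_f)$ is identified at every $(q,b)\in U_y$. On an open dense subset of $U_y$, the sets $K$, $Z$, and $S$ and the best deviations of the firms in $B$ are identified. The ratios of the weights $\lambda_f$ are identified if $S$ is nonempty somewhere in $U_y$.*

*Proof.* Work on a regular box, and take $i\in S$. By Assumption 8(a), there is a curve through $q$ with tangent $t^i$ along which $h^g(\cdot,b)$ is constant for every $g\in B$. Move along this curve with $(\alpha,b)$ fixed. The constraints in $B$ continue to hold with equality, and the others remain slack near $q$. The curve is therefore locally feasible in (11), so $\sum_f\lambda_f\nabla\Pi^f\cdot t^i=0$. Dividing by $\lambda_i$ gives

$$h^i+b_i\nabla\rho^i\cdot t^i=c^i(q_i)-\sum_{f\ne i}\frac{\lambda_f}{\lambda_i}X_{if}. \tag{13}$$

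By Lemma 3, neither $t^i$ nor any $X_{if}$ depends on $b_i$. Hence $h^i$ is affine in $b_i$.

We now classify the firms using $h$ alone. By Lemma 3 and the previous paragraph, $f\in K$ if and only if $h^f$ is not affine in $b_f$.

Among the remaining firms, we claim that $f\in Z$ if and only if $h^f+b_fR^f_r(q_f,q)$ depends only on $q_f$. Necessity is part of Lemma 3. For sufficiency, suppose that some $i\in S$ had this property. By (13),
$$h^i+b_iR^i_r=c^i(q_i)+b_i\,[R^i_r-\nabla\rho^i\cdot t^i]-\sum_{f\ne i}\frac{\lambda_f}{\lambda_i}X_{if}.$$
The coefficient on $b_i$ would vanish, and the sum would then depend only on $q_i$. Since the weights are positive, this contradicts Assumption 8(b).

Now take two observationally equivalent structures. They share $h$. In each structure, the set on which a given constraint binds is closed in $U_y$, so its boundary is nowhere dense. The boxes that are regular for both structures therefore cover an open dense subset of $U_y$. On each such box, the classification above gives the same $K$, $Z$, and $S$.

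For $f\in B$, the function $\kappa^f$ is strictly decreasing in $r$, so (12) gives the same $r_f$ and $c^f$ in both structures. The two structures then have the same $t^i$ and $X_{if}$. Subtracting their versions of (13) yields
$$\tilde c^i(q_i)-c^i(q_i)=\sum_{f\ne i}\Big(\frac{\tilde\lambda_f}{\tilde\lambda_i}-\frac{\lambda_f}{\lambda_i}\Big)X_{if}.$$
By Assumption 8(b), the left side and every coefficient are zero. Continuity extends the equality of marginal costs to all of $U_y$. ∎

The argument is constructive. A firm's supply is curved in its own rotation variable exactly when it has a positive gain from cheating and its constraint binds. Equation (12) gives the costs of the constrained firms. Equation (13) is then a linear regression with known regressors, whose intercept is the marginal cost of a slack firm.

## 5 Limits to Identification

Assumption 5 asks for a rotation, and asks that it vary given forecasts. Neither requirement can simply be dropped. Part (a) below is a version of the example in Corts (1999).

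**Proposition 1.** *Let $\omega=0$.*

*(a) (No rotation) Suppose that $b=1$, that $a$ is i.i.d. on a compact interval, and that firms set quantities with inverse demand $a-Q$. There are two structures satisfying Assumptions 1–3 that have different constant marginal costs and generate the same data.*

*(b) (Permanent shifters) Suppose that $(a,b)$ is drawn once from a compact set and never changes, and let observed output be a continuous function $q(a,b)$. Take any cost function satisfying Assumption 1 for which $q^M<q(a,b)<q^N$ in every state. Then there are a discount factor and punishments for which $q(a,b)$ is an equilibrium satisfying Assumptions 2 and 3.*

*Proof.* For (a), take a marginal cost $c$ below the support of $a$, so that $q^N=(a-c)/(N+1)$. Consider the agreement $q=q^N-e$ for a constant $e>0$. Direct calculation gives
$$G=\tfrac14(N+1)^2e^2,\qquad \Pi(q)-\Pi(q^N)=(N-1)q^Ne-Ne^2.$$
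Use Nash reversion, and put $\beta=\delta/(1-\delta)$. Then $L=\beta\,[(N-1)\mathbb E(q^N)e-Ne^2]$, so $G=L$ in every state when
$$e=\frac{\beta(N-1)\mathbb E(q^N)}{\tfrac14(N+1)^2+\beta N}.$$
For small $\delta>0$ we have $q>q^M$ in every state, and Lemma 1 shows that $q$ solves (4). The same outputs arise with $\delta=0$ and marginal cost $c+(N+1)e$.

For (b), set $y=(a,b)$. The gain $D=\Pi(q)-\Pi(q^N)$ is positive and continuous on a compact set, and $G$ is positive and bounded. For $\delta$ close to one,
$$\chi=\frac{(1-\delta)G}{\delta D}$$
lies in $(0,1]$ in every state. After a deviation, let a public lottery select permanent Nash reversion with probability $\chi$, and resume the agreement otherwise. Then $L=\delta\chi D/(1-\delta)=G$. The strategies form a subgame perfect equilibrium. Since $G$ is strictly decreasing on $[q^M,q^N]$, Lemma 1 shows that $q(a,b)$ solves (4). ∎

The strict inequalities in (b) survive small changes in the level of marginal cost. With permanent shifters and unknown punishments, even a rotation therefore fails to identify markups.

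## 6 Conclusion

Marginal cost is point identified under stationary dynamic collusion when revenue can be shifted and rotated with expectations held fixed. The supply function reveals whether an incentive constraint binds and, if it does, the deviation that the constraint deters. The Corts critique thus applies to the static formula, but does not prevent identification when this variation is available.

Our results have limits. We assume perfect monitoring and transitory unobserved cost shocks. For asymmetric firms, we exclude agreements that trade current favors for future market shares. We have also not studied estimation, which requires derivatives of a nonparametric instrumental variables regression. Extending the argument to imperfect monitoring is a natural next step.

## References

Abito, J. M. (2015). How much can we identify from repeated games? MPRA Paper 66378.

Abreu, D. (1988). On the theory of infinitely repeated games with discounting. *Econometrica* 56, 383–396.

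Berry, S. and P. Haile (2014). Identification in differentiated products markets using market level data. *Econometrica* 82, 1749–1797.

Borenstein, S. and A. Shepard (1996). Dynamic pricing in retail gasoline markets. *RAND Journal of Economics* 27, 429–451.

Bresnahan, T. (1982). The oligopoly solution concept is identified. *Economics Letters* 10, 87–92.

Chiang, H. D., J. Collison, L. Magnolfi, and C. Sullivan (2025). Enhancing the merger simulation toolkit with ML/AI. arXiv:2506.05225.

Corts, K. (1999). Conduct parameters and the measurement of market power. *Journal of Econometrics* 88, 227–250.

Fan, Y. and C. Sullivan (2017). Measuring competition with a flexible supply model. Working paper.

Haltiwanger, J. and J. Harrington (1991). The impact of cyclical demand movements on collusive behavior. *RAND Journal of Economics* 22, 89–106.

Igami, M. and T. Sugaya (2022). Measuring the incentive to collude: The vitamin cartels, 1990–99. *Review of Economic Studies* 89, 1460–1494.

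Lau, L. (1982). On identifying the degree of competitiveness from industry price and output data. *Economics Letters* 10, 93–99.

Matsumura, Y. and S. Otani (2024). Revisiting the identification of the conduct parameter in homogeneous goods markets. arXiv:2410.16998.

Miller, N., G. Sheu, and M. Weinberg (2021). Oligopolistic price leadership and mergers: The United States beer industry. *American Economic Review* 111, 3123–3159.

Mizuta, S. and M. Nishiwaki (2025). Analyzing collusion using set-identified marginal cost functions. University of Osaka Discussion Paper 25-03.

Newey, W. and J. Powell (2003). Instrumental variable estimation of nonparametric models. *Econometrica* 71, 1565–1578.

Puller, S. (2009). Estimation of competitive conduct when firms are efficiently colluding: Addressing the Corts critique. *Applied Economics Letters* 16, 1497–1500.

Rosen, A. (2007). Identification and estimation of firms' marginal cost functions with incomplete knowledge of strategic behavior. cemmap Working Paper CWP03/07.

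Rotemberg, J. and G. Saloner (1986). A supergame-theoretic model of price wars during booms. *American Economic Review* 76, 390–407.

Shcherbakov, O. and N. Wakamori (2017). Identifying the degree of collusion under proportional reduction. Bank of Canada Staff Working Paper 2017-51.

Sullivan, C. (2017). The ice cream split: Empirically distinguishing price and product space collusion. Working paper.

## Appendix A: Multiproduct Firms

Suppose that firm $f$ sells $m$ products. Then $q_f$, $\alpha_f$, $r$, and $h^f$ take values in $\mathbb R^m$, while $b_f$ remains a scalar. Maintain Assumptions 4–7, with the Hessian of $R^f$ in $r$ negative definite. The next result is weaker than Theorem 2 in that the researcher must know that the constraint binds.

**Proposition 2.** *Suppose that the constraint of firm $f$ is known to bind, with $L_f>0$, on an open subset of $U_y$. Suppose that $h^f$ is continuously differentiable there, and that the vectors $\partial h^f/\partial b_g$, $g\ne f$, span a space of dimension at least $m-1$. Then $\nabla C^f(q_f)$ is identified on that set.*

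*Proof.* Let $d=r_f-q_f$, which is nonzero because $L_f>0$. Differentiate $G^f(q,h^f(q,b),b_f)=L_f$ in $b_g$ for $g\ne f$. This gives $d\cdot\partial h^f/\partial b_g=0$, so $d=\tau v$ for a vector $v$ that is identified up to scale. Differentiating in $b_f$ gives
$$\tau\,v\cdot\frac{\partial h^f}{\partial b_f}+R^f(q_f+\tau v,q)-\rho^f(q)=0.$$
The left side is strictly concave in $\tau$ and vanishes at zero, so it has at most one other root. This identifies $d$ and $r_f$. Differentiating in $q_f$ now gives
$$\nabla C^f(q_f)=h^f+b_f\nabla_{q_f}\rho^f(q)-b_f\nabla_{q_f}R^f(r_f,q)-\Big(\frac{\partial h^f}{\partial q_f}\Big)^{\!\top}d,$$
where $r_f$ is held fixed in the derivative of $R^f$. Every term on the right is identified. ∎
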